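\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dis}{\mathrm{d}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A Polynomial-Time Approximation Scheme for\\ Hop-Constrained Steiner Trees in Low-Dimensional Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of connecting terminals in a metric space by a cheapest tree of depth at most $k$. We give a randomized polynomial-time approximation scheme for metrics of bounded doubling dimension and for metrics of bounded highway dimension. The bound $k$ is part of the input and is never exceeded. For these metrics, the best scheme so far needed constant $k$, quasi-polynomial time and one additional hop. Even for spanning trees in the Euclidean plane, polynomial time was known only for constant $k$. Our result extends to Euclidean spaces of fixed dimension with unrestricted Steiner points, and to spanning and Steiner trees of bounded diameter. The proof rests on a structure theorem: some near-optimal $k$-hop tree has, at all scales simultaneously, a locally sparse set of vertices meeting all of its far-reaching paths.
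\end{abstract}

\noindent\textbf{Key words.} $k$-hop Steiner tree, bounded-diameter spanning tree, approximation scheme, doubling dimension, highway dimension

\section{Introduction}

The \emph{minimum-cost Steiner tree} problem asks for the cheapest way to connect a set of terminals in a metric space. It is APX-hard in general, but low dimension helps: it has a polynomial-time approximation scheme (PTAS) in Euclidean spaces of fixed dimension~\cite{Arora,Mitchell} and in doubling metrics~\cite{CHJ,BG}.

A cheapest tree may be very deep. In a communication network, each link on the way from the root adds delay and another chance of failure, so one commonly limits the number of links, or \emph{hops}, on every such path. This paper shows that low dimension continues to give a PTAS under an arbitrary hop limit.

Formally, the input consists of an $n$-point metric space $(V,\dis)$, terminals $\X\subseteq V$, a root $r\in\X$ and an integer $k\ge1$. A \emph{$k$-hop Steiner tree} is a tree on a subset of $V$ that contains $\X$ and has depth at most $k$ when rooted at $r$. Any two points may be joined by an edge, at a cost equal to their distance. We seek such a tree of minimum total cost, and denote this cost by $\opt$. The case $\X=V$ is the \emph{$k$-hop MST} problem.

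The known approximation schemes for general $k$ are not polynomial. In the Euclidean plane, Laue and Matijevi\'c~\cite{LM} compute a $(1+\eps)$-approximation in time $(n/\eps)^{O(k/\eps)}$. For $k$-hop MST, Fakcharoenphol and Wongwattanakij~\cite{FW} lower the exponent to $O_\eps(\log k)$. In higher dimensions this approach is quasi-polynomial already for constant $k$. B\"ohm, Hoeksma, Megow, N\"olke and Simon~\cite{BHMNS} solve the problem exactly in time $n^{O(\omega k)}$ on metrics of treewidth $\omega$. Combining this with the embeddings of Talwar~\cite{Talwar} and Feldmann et al.~\cite{FFKP}, they treat bounded doubling dimension and bounded highway dimension: for constant $k$, they find in quasi-polynomial time a tree of cost $(1+\eps)\opt$ and depth $k+1$. They ask whether the additional hop can be avoided.

These algorithms share an obstacle. They describe the boundary of a region by at least logarithmically many portals, and at each portal they must record how close the vertices of each depth are.

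\subsection{Further Related Work}

In general metrics there is no PTAS even for $2$-hop MST, unless $\mathrm P=\mathrm{NP}$~\cite{AP}. Althaus et al.~\cite{Althaus} give an $O(\log n)$-approximation for $k$-hop MST, and Kantor and Peleg~\cite{KP} achieve the factor $1.52\cdot 9^{k-2}$ for Steiner trees. For non-metric costs, recent work has concentrated on bicriteria guarantees~\cite{HHZ,GH}.

The two extreme values of $k$ are well studied in low dimension. For $k\ge n-1$ we have the ordinary Steiner tree problem. For $k=2$ we have a facility location problem, which has a PTAS for bounded doubling dimension~\cite{CFS} and for bounded highway dimension~\cite{FS}. The schemes for these two extremes rely on quite different ideas. Feldmann and Filtser~\cite{FF} introduced a relaxed highway dimension that covers both classes of metrics, and gave a PTAS for the traveling salesperson problem under it.

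\subsection{Our Results}

We remove all three restrictions from the approximation schemes of B\"ohm et al.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and a bound on the doubling dimension or on the highway dimension. There is a randomized polynomial-time algorithm that, given an instance with arbitrary $k$, returns a $k$-hop Steiner tree. With probability at least $1/2$, its cost is at most $(1+\eps)\opt$.
\end{theorem}

The degree of the polynomial depends only on $\eps$ and the dimension, and repetition boosts the success probability. Highway dimension may be understood as in~\cite{FFKP,BHMNS} or in the more general sense of~\cite{FF}. In Section~\ref{sec:ext} we deduce a PTAS in $\mathbb R^d$ with arbitrary Steiner points, and a PTAS for bounded-diameter spanning and Steiner trees.

Our algorithm uses no portals. Each subproblem interacts with the rest of the solution through a constant number of tree vertices, whose locations and depths we guess exactly. The proof has three steps.

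In Section~\ref{sec:hubs} we reshape an optimal tree so that, at every scale, its far-reaching paths pass through a locally sparse set of \emph{hubs}. We only ever replace a parent by a vertex of no greater depth, so the hop bound is preserved. At each scale, the cost of these changes is charged to the parts of the final tree whose height is of that scale. Hence nothing is charged at two scales.

In Section~\ref{sec:cut} we cut this tree recursively along random spheres. Small subtrees that straddle a sphere are given to both sides. A maximal inequality shows that, for most radii, the rest of the tree can be separated cheaply at a constant number of vertices. The algorithm does not know which radii work, but one sequence of $O(\log n)$ random numbers contains suitable radii for every branch of the recursion. We enumerate its subsequences.

In Section~\ref{sec:dp}, a dynamic program in the style of Dreyfus and Wagner~\cite{DW} assembles a solution.

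Several ingredients come from earlier work. Random hierarchical decompositions drive the schemes of~\cite{Arora,Talwar}, and letting the dynamic program choose among random radii is an idea of Bartal, Gottlieb and Krauthgamer~\cite{BGK}. Representing a cluster by a vertex of least depth is reminiscent of~\cite{Althaus}. Our hub property is modeled on highway dimension~\cite{AFGW}, and the term \emph{skeleton} is borrowed from~\cite{KV}. Choosing balls with a thin boundary by a maximal inequality is a known device in harmonic analysis~\cite{Tolsa}. Section~\ref{sec:prelim} adapts the shortest path covers and towns of~\cite{AFGW,FFKP,FF}.

\section{Preliminaries}\label{sec:prelim}

We assume that $|\X|\ge2$, that $k\le n$, and, by scaling, that distinct points have distance at least~$1$. Let $B(x,R)$ denote the closed ball in $V$ with center $x\in V$ and radius $R$. With $D=\max_{y\in\X}\dis(r,y)$, we have $D\le\opt\le nD$.

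Edges of a rooted tree $T$ point away from the root, and \emph{all paths in a tree are directed}. A vertex $v\ne r$ has a parent $p(v)$. The edge $(p(v),v)$ has \emph{tail} $p(v)$, \emph{head} $v$ and length $c(v)=\dis(p(v),v)$. For a set $F$ of non-root vertices let $c(F)=\sum_{v\in F}c(v)$, and let $c(T)$ be the cost of $T$. The set of descendants of $v$, including $v$, is $T[v]$.

\subsection{Transit points}

Fix $\eta\in(0,1/100]$. A point $z$ \emph{serves} a pair $\{u,v\}$ if $\dis(u,z)+\dis(z,v)\le(1+\eta)\dis(u,v)$.

\begin{definition}\label{def:transit}
The \emph{$\eta$-transit number} of $(V,\dis)$ is the least $h$ with the following property. For all $x\in V$ and $s>0$ there is a set of at most $h$ points such that every pair $\{u,v\}$ with $u\in B(x,(3+7\eta)s)$ and $s<\dis(u,v)\le(1+\eta/4)s$ is served by one of them.
\end{definition}

This number is bounded for the metrics in Theorem~\ref{thm:main}.
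\begin{itemize}
\item A metric has \emph{doubling dimension} at most $d$ if each ball is covered by $2^d$ balls of half the radius. Then $B(x,4s)$ is covered by $\eta^{-O(d)}$ balls of radius $\eta s/2$, and their centers serve the required pairs.
\item Given a constant $c_*>4$, a graph has \emph{highway dimension} at most $h$ in the sense of~\cite{FFKP} if, for all $x$ and $s$, some $h$ vertices meet all shortest paths of length more than $s$ inside $B(x,c_*s)$. The shortest paths between the pairs of Definition~\ref{def:transit} lie in $B(x,(4+8\eta)s)$. So the $\eta$-transit number is at most $h$ when $\eta\le(c_*-4)/8$.
\item In~\cite{FF} the highway dimension is a function $h(\eta)$. It provides $h(\eta)$ vertices that serve, in particular, all pairs at distance more than $s$ with a shortest path inside $B(x,(4+8\eta)s)$. So the $\eta$-transit number is at most $h(\eta)$.
\end{itemize}
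From now on the $\eta$-transit number is at most $h$. \emph{All constants, including those hidden in $O(\cdot)$, may depend on $\eta$ and $h$ and on nothing else.}

\begin{lemma}\label{lem:transit}
One can assign to every pair $\{u,v\}$ of distinct points a point $\tau(u,v)$ serving it, such that for all $x$ and $s$ the map $\tau$ takes $O(1)$ values on the pairs with $u\in B(x,(3+6\eta)s)$ and $s<\dis(u,v)\le2s$.
\end{lemma}

\begin{proof}
For an integer power $t$ of $1+\eta/4$, say that a pair has class $t$ if its distance lies in $(t,(1+\eta/4)t]$. Let $W_t$ be a smallest set serving all pairs of class $t$, and choose the values of $\tau$ on these pairs from $W_t$.

A point serving a pair $\{u,v\}$ of class $t$ is within $2t$ of both $u$ and $v$. Thus $W_t$ has at most $h$ points in any ball of radius $(1+2\eta)t$, because Definition~\ref{def:transit} lets us replace these points by $h$ others. Moreover, two points serving $\{u,v\}$ have distance at most $(1+\eta)\dis(u,v)\le(1+2\eta)t$, as one sees by averaging the routes through $u$ and through $v$.

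The pairs of class $t$ with a point in $B(x,(3+7\eta)t)$ are served by $h$ points, so $\tau$ takes at most $h^2$ values on them. The pairs in the lemma belong to $O(1)$ classes $t>s/(1+\eta/4)$, and for these $(3+6\eta)s\le(3+7\eta)t$.
\end{proof}

\subsection{Towns and covers}

Outside doubling metrics, a ball need not be covered by few smaller balls. The exceptions, however, are well isolated. A ball $B(u,s)$ is an \emph{$s$-town} if $B(u,s)=B(u,2s)$. An $s$-town has distance more than $s$ from its complement, and two $s$-towns are equal or disjoint. The \emph{district} of a ball $B(x,R)$ is the family of all $s$-towns $B(u,s)$ with $u\in B(x,R)$, where $s=R/(2+2\eta)$. These towns lie in $B(x,(3+2\eta)s)$, and $R/3<s<R/2$. Let $\theta=(2+\eta)/(2+2\eta)<1$.

\begin{lemma}\label{lem:cover}
Let $B(x,R)$ be a ball.
\begin{enumerate}[label=(\alph*),nosep]
\item Its points that lie in no town of its district are covered by $O(1)$ balls of radius $\theta R$.
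\item For each fixed $\delta\in(0,1)$ there is a constant $\lambda(\delta)$ such that $B(x,R)$ is covered by at most $\lambda(\delta)$ balls of radius $\delta R$, together with the districts of at most $\lambda(\delta)$ balls with radii in $(\delta R,R]$. Such a \emph{$\delta$-cover} can be computed deterministically in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in B(x,R)$ lies in no town of the district, then $s<\dis(u,v)\le2s$ for some $v$. The point $z=\tau(u,v)$ satisfies
\[
2\dis(u,z)\le\dis(u,z)+\dis(z,v)+\dis(v,u)\le(2+\eta)2s=2\theta R .
\]
By Lemma~\ref{lem:transit} there are $O(1)$ such points $z$, which proves (a). Suitable centers can be found by exhaustive search. For (b), apply (a) recursively until the radius is at most $\delta R$.
\end{proof}

\section{Near-Optimal Trees with Sparse Hubs}\label{sec:hubs}

This section proves our structure theorem. The algorithm never has to compute the tree that it describes.

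\begin{theorem}\label{thm:hubs}
There are a constant $q$, a tree $T$ that is rooted at $r$, contains $\X$ and has cost at most $(1+70\eta)\opt$, and a labeling $\ell:V(T)\to\{0,\dots,k\}$ with $\ell(r)=0$ that strictly increases along edges. Moreover, there are sets $H_j\subseteq V(T)$, $j\in\mathbb Z$, each closed under lowest common ancestors, such that $H_{j+1}\subseteq H_j$ and the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item If $u\in T[v]$ and $\dis(v,u)\ge10\cdot2^j$, then the path from $v$ to $u$ contains a vertex of $H_j\setminus\{u\}$.
\item If $T[v]$ meets $H_j$, then a path of length less than $2^{j+1}$ leads from $v$ to $H_j$.
\item Every ball of radius $6\cdot2^j$ contains at most $q$ vertices of $H_j$.
\item For all $x$ and $s$, the edges of length more than $s$ with an endpoint in $B(x,(3+2\eta)s)$ have at most $q$ distinct tails.
\end{enumerate}
\end{theorem}

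\subsection{The construction}

Start from an optimal tree. Let $\ell(v)$ be the depth of $v$ in it, and let $c_0(v)$ be the length of the edge entering $v$. These values remain fixed. We have
\begin{equation}\label{eq:nearest}
c_0(v)\le\dis(z,v)\qquad\text{whenever }\ell(z)<\ell(v),
\end{equation}
since otherwise attaching $v$ to $z$ would give a cheaper $k$-hop tree.

Order the vertices by label, breaking ties in a fixed way. An edge is identified by its head, so it keeps its identity when its tail changes. To \emph{merge} a class of edges means to move all their tails to the earliest of these tails. Afterwards labels still increase along edges, so we still have a tree rooted at $r$. By~\eqref{eq:nearest}, no edge ever becomes shorter than it was initially.

The \emph{type} of an edge $(z,v)$ whose current length lies in $((1+\eta^2)^a,(1+\eta^2)^{a+1}]$, $a\in\mathbb Z$, is the triple
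\[
\Bigl(a,\ \tau(z,v),\ \Bigl\lfloor\frac{\dis(z,\tau(z,v))}{\eta^2(1+\eta^2)^a}\Bigr\rfloor\Bigr).
\]
If $(z,v)$ and $(z',v')$ have the same type, then going through their common transit point gives
\begin{equation}\label{eq:type}
\dis(z',v)\le(1+\eta+\eta^2)\,\dis(z,v).
\end{equation}

For $j<0$ let $E_j$ be the set of all edges. Stage $j=0,1,2,\dots$ consists of three steps.
\begin{enumerate}
\item \emph{Selection.} Process $E_{j-1}$ from the leaves upwards. Put $e$ into $E_j$ if some path of length at least $2^j$ starts with $e$ and has no later edge in $E_j$. Call one such path the \emph{$j$-witness} of $e$.
\item \emph{Merging by location.} Scan the tails of $E_j$ in order. If a tail is within $\eta2^j$ of an earlier leader, assign it to one such leader. Otherwise make it a leader and assign it to itself. For each leader, merge the edges of $E_j$ whose tails are assigned to it.
\item \emph{Merging by type.} Partition the edges of $E_j$ that now have length less than $2^{j+1}$ by type, and merge each class.
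\end{enumerate}
The set $E_0$ contains all edges, and $E_j$ is empty once $2^j>n\diam V$. Let $T$ be the final tree, and let $L_j$ be the set of tails of $E_j$ in $T$. The \emph{last stage} of an edge is the largest $j$ for which it lies in $E_j$.

In stage $j$, Step~2 lengthens an edge by at most $\eta2^j$, and Step~3 by at most $4\eta2^j$. After the selection of $E_j$, the edges outside $E_j$ never change, and the set of tails of $E_j$ can only shrink.

\begin{lemma}\label{lem:basic}
The tree $T$ has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Every path without edges of $E_j$ has length less than $2^{j+1}$.
\item Distinct vertices of $L_j$ have distance more than $\eta2^j$, and $L_{j+1}\subseteq L_j$.
\item Every $j$-witness has length at least $2^{j-1}$ in $T$.
\item If the edge entering $v$ has last stage $j$, then it took part in Step~3 of stage $j$. Furthermore, $c(v)<2^{j+1}$ and $c(v)\le c_0(v)+10\eta2^j$.
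\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are trivial for $j<0$. For $j\ge0$, split a path avoiding $E_j$ just before its first edge in $E_{j-1}$, if it has one. The first portion is shorter than $2^j$ by induction, and the second is shorter than $2^j$ by the selection rule. This proves (a). Part (b) follows from Step~2 and $E_{j+1}\subseteq E_j$.

Only the first edge of a $j$-witness can change after its selection. At that time the edge exceeded its initial length by at most $5\eta2^j$, so it can lose no more than this. This proves (c).

An edge with last stage $j$ was not selected in stage $j+1$, so it was shorter than $2^{j+1}$ at the end of stage $j$. An edge of $E_j$ left out of Step~3 would have had length at least $2^{j+1}$. Summing the increases of stages $0,\dots,j$ gives the last bound in (d).
\end{proof}

\subsection{Analysis of the cost}

\begin{lemma}\label{lem:cost}
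We have $c(T)\le\opt/(1-40\eta)\le(1+70\eta)\opt$.
\end{lemma}

\begin{proof}
Fix $j\ge0$ with $E_j\neq\emptyset$. Deleting $E_j$ splits the tree into \emph{pieces}, which do not change after $E_j$ is selected. A piece is \emph{barren} if it contains no tail of $E_j$. Barren pieces remain barren, and the piece containing $r$ is never barren. Let $b_j$ be the number of barren pieces at the end of stage $j$.

We claim that each of Steps~2 and~3 moves at most $2b_j$ edges. Suppose $b$ pieces are barren before the step. Contracting the pieces gives a rooted tree with $b$ leaves. Hence at most $2b$ edges leave pieces that have two or more outgoing edges. Now consider a moved edge that was the only one leaving its piece. Its old tail was not chosen by its own class and occurred in no other class, so no edge moves there. The piece therefore becomes barren. There are at most $b_j-b$ edges of this second kind, and the claim follows. Summing over all stages,
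\begin{equation}\label{eq:increase}
c(T)\le\opt+10\eta\sum_j b_j2^j .
\end{equation}

View the edges of $T$ as segments, and define the height of a point as the length of a longest downward path from it. For each barren piece of stage $j$, take a longest path of $T$ starting with the edge that enters the piece. This path never leaves the piece, and it has length at least $2^{j-1}$ by Lemma~\ref{lem:basic}(c). So it contains a stretch of length $2^{j-2}$ whose points have heights in $[2^{j-2},2^{j-1})$. Stretches of the same stage are disjoint because they belong to different pieces. Stretches of different stages are disjoint because their heights differ. Thus $\sum_jb_j2^j\le4c(T)$, and \eqref{eq:increase} gives $c(T)\le\opt+40\eta\,c(T)$.
\end{proof}

\subsection{Sparsity of the hubs}

We first prove (H4) for edges whose tails are not too far away.

\begin{lemma}\label{lem:near}
Let $\beta$ be a constant. The edges of $T$ that have length more than $s$, an endpoint in $B(x,(3+2\eta)s)$ and their tail in $B(x,\beta s)$ have $O(1)$ distinct tails.
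\end{lemma}

\begin{proof}
Let $j^*$ be the least integer with $\eta2^{j^*}\ge2\beta s$. Edges with last stage at least $j^*$ have their tails in $L_{j^*}$, which has at most one vertex in $B(x,\beta s)$. For the other edges, the last stage $j$ satisfies $s<2^{j+1}\le2^{j^*}$. This leaves $O(1)$ values of $j$, and we fix one.

The final tail of such an edge is determined by its type just before Step~3 of stage $j$. Consider the tree at that moment, and put $s'=s/((1+\eta+\eta^2)(1+\eta^2))$. By~\eqref{eq:type}, all edges of this type have length in $(s',2^{j+1})$. One of them has an endpoint in $B(x,(3+2\eta)s)$, namely the edge itself or the edge that supplies its new tail. We have $(3+2\eta)s\le(3+6\eta)s'$ and $2^{j+1}=O(s')$. Applying Lemma~\ref{lem:transit} to $s',2s',4s',\dots$ leaves $O(1)$ possibilities for the transit point of the type. Its other two entries also have $O(1)$ possible values.
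\end{proof}

Let $L_j'=\{z\in L_j:\diam T[z]\ge2^{j+3}\}$, where diameters refer to $\dis$. Define $H_j$ as the set of lowest common ancestors of pairs of vertices of $L'_j$, not necessarily distinct. These sets are nested and closed under lowest common ancestors.

\begin{lemma}\label{lem:sparse}
Every ball of radius $2^{j+3}$ contains $O(1)$ vertices of $L'_j$.
\end{lemma}

\begin{proof}
Consider a ball $B(x,R)$ with $R\le2^{j+3}$. The $s$-towns of its district have diameter less than $R$. If one of them contains a vertex $z\in L'_j$, it cannot contain all of $T[z]$. It therefore contains the tail of an edge that leaves it, and this edge is longer than $s$. By Lemma~\ref{lem:near} with $\beta=4$, only $O(1)$ towns of the district meet $L_j'$.

Together with Lemma~\ref{lem:cover}(a), this covers $L'_j\cap B(x,R)$ by $O(1)$ balls of radius $\theta R$. After a constant number of iterations the radius is at most $\eta2^{j-1}$. Each ball then contains at most one vertex of $L_j$.
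\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
In view of Lemma~\ref{lem:cost}, it remains to verify (H1)--(H4).

\emph{Property (H1).} By Lemma~\ref{lem:basic}(a), the path from $v$ to $u$ contains an edge of $E_j$, and the tail $z$ of the first such edge has $\dis(v,z)<2^{j+1}$. So $\dis(z,u)>2^{j+3}$ and $z\in L_j'$.

\emph{Property (H2).} An ancestor of a vertex of $L_j'$ that lies in $L_j$ also lies in $L_j'$. Hence a path that meets $L_j'$ only in its last vertex avoids $E_j$ and is shorter than $2^{j+1}$. If $T[v]$ meets $H_j$, it meets $L_j'$, and such a path starts at $v$.

\emph{Property (H3).} By the same observation, every vertex of $H_j$ is the lowest common ancestor of two vertices of $L_j'$ within distance $2^{j+1}$ of it. A set of $m$ vertices has fewer than $2m$ pairwise lowest common ancestors. Now apply Lemma~\ref{lem:sparse}.

\emph{Property (H4).} Choose $j$ with $s\le2^j<2s$, and let $i$ be least with $\eta2^i\ge20\cdot2^j$. Fix a constant $\beta\ge16$ with $5\cdot2^i\le\beta s$. Lemma~\ref{lem:near} handles the edges with tail in $B(x,(\beta+4)s)$. Each remaining edge has length more than $\beta s$ and its head $u$ in $B(x,4s)$.

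Suppose first that $T[u]$ meets $H_j$. By (H2), a path shorter than $2^{j+1}$ leads from $u$ to a vertex $z\in H_j\cap B(x,6\cdot2^j)$. The edge entering $u$ is the first edge of length at least $2^{j+1}$ above $z$, so $z$ determines it. By (H3) there are $O(1)$ such edges.

Suppose now that $T[u]$ misses $H_j$. Then $\diam T[u]\le20\cdot2^j$ by (H1), so $T[u]$ contains at most one vertex of $L_i$. A path inside $T[u]$ thus has at most one edge of $E_i$, and its length is at most $2\cdot2^{i+1}+20\cdot2^j\le\beta s<c(u)$. Let $j'$ be the last stage of the edge entering $u$. Its $j'$-witness shows that $2^{j'-1}\le2c(u)$. Lemma~\ref{lem:basic}(d) gives $c(u)\le c_0(u)+40\eta\,c(u)$, and therefore
\[
c_0(u)\le c(u)\le2c_0(u),\qquad c_0(u)>8s .
\]
Two such heads $u,u'$ have distance at most $8s$, so \eqref{eq:nearest} forces $\ell(u)=\ell(u')$. Applying \eqref{eq:nearest} to $u$ and the original parent of $u'$ gives $c_0(u)\le8s+c_0(u')\le2c_0(u')$. Let $2s_1$ be the least value of $c_0$ on these heads. Then all these edges have length in $[2s_1,8s_1]$, their heads lie in $B(x,s_1)$, and their tails lie in $B(x,9s_1)$. Lemma~\ref{lem:near}, applied with $s_1$, shows that they have $O(1)$ tails.
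\end{proof}

\section{A Decomposition with Small Boundaries}\label{sec:cut}

Fix $T$, $\ell$, $q$ and the sets $H_j$ of Theorem~\ref{thm:hubs}. A set $F\subseteq V(T)\setminus\{r\}$ stands for the edges entering its vertices. Its \emph{sources} are
\[
S(F)=\{p(v):v\in F\}\setminus F .
\]
A \emph{part} is a triple $(Y,F,U)$ with $Y\subseteq F\cap\X$ and $U\subseteq F$. Intuitively, the edges of $F$ connect the terminals $Y$ to the sources, and they also connect the vertices $U$, on which other parts rely.

\begin{theorem}\label{thm:decomp}
There are a constant $w$ and a randomized polynomial-time algorithm that, without knowing $T$, computes a family $\Y$ of sets of terminals containing $\X\setminus\{r\}$. With probability at least $1/2$, there is a binary tree of parts that has depth $O(n\log n)$, has root $(\X\setminus\{r\},V(T)\setminus\{r\},\emptyset)$, and satisfies the following.
\begin{enumerate}[label=\textup{(D\arabic*)}]
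\item Every part $(Y,F,U)$ has $Y\in\Y$ and $|S(F)|+|U|\le w$.
\item If $(Y,F,U)$ has children $(Y_1,F_1,U_1)$ and $(Y_2,F_2,U_2)$, then $Y$ is the disjoint union of $Y_1$ and $Y_2$, and
\[
U\subseteq U_1\cup U_2,\qquad S(F_1)\cup S(F_2)\subseteq S(F)\cup U_1\cup U_2 .
\]
\item Every leaf has $Y=\emptyset$ or $\diam F\le\eta D/n^2$.
\item The sum of $c(F)$ over the leaves exceeds the value of $c(F)$ at the root by at most $4\eta\,c(T)$.
\end{enumerate}
\end{theorem}

We will repeatedly split a set $F$ as $F=F_1\cup F_2$, allowing overlap. The \emph{crossing vertices} of a split are the vertices of $F$ that lie in $S(F_1)\cup S(F_2)$.

The construction uses the following constants. They are chosen in this order, and $\delta_1,\mu,\delta_2$ are negative powers of two.
\begin{itemize}[nosep]
\item Let $\lambda_0=\lambda(1/8)$ and choose $\delta_1\le\eta/(2560\lambda_0)$. Put $M=400\,q\,\lambda(\delta_1)$.
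\item Choose $\mu$ so small that $N=6M(1+\lambda_0\log_2(4/\mu))$ satisfies $128\mu N\le1$.
\item Choose $\delta_2\le\min\{\delta_1/(64M),\,\mu/60\}$.
\end{itemize}

\subsection{A single cut}

Let $R$ be a power of two, and define $i<j$ by $2^j=\delta_1R$ and $2^i=\delta_2R$. The \emph{skeleton} $K_R$ is the set of vertices $v$ for which $T[v]$ meets $H_j$. It is closed under taking ancestors, and it grows as $R$ decreases. A \emph{twig} is a vertex $v\notin K_R$ with $p(v)\in K_R\setminus H_i$. Write
\[
g(v)=\diam T[v],\qquad \sigma(v)=\diam\bigl(T[v]\cup\{p(v)\}\bigr).
\]
Then
\begin{equation}\label{eq:small}
g(v)\le20\delta_1R\quad\text{if }v\notin K_R,\qquad\qquad \sigma(v)\le20\delta_2R\quad\text{if $v$ is a twig.}
\end{equation}
The first bound is immediate from (H1). For the second, note that $p(v)$ has a descendant in $H_j\subseteq H_i$ outside $T[v]$. If $T[v]$ met $H_i$, then $p(v)$ would be a lowest common ancestor of two vertices of $H_i$, and hence in $H_i$. So $T[v]\cup\{p(v)\}$ misses $H_i$, and (H1) applies again.

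For $v\ne r$, define the \emph{price}
\[
\pi_R(v)=c(v)g(v)\cdot\mathbf 1[v\notin K_R]+4M\sigma(v)^2\cdot\mathbf 1[v\text{ is a twig}].
\]

\begin{lemma}\label{lem:cut}
Let $F\subseteq V(T)\setminus\{r\}$ be covered by $\lambda(\delta_1)$ balls of radius $\delta_1R$, and let $f=\dis(y,\cdot)$ for some $y\in V$. There is a set of \emph{regular} real numbers, whose complement has measure at most $R/32$, with the following property. For each regular $t$ there are sets $Z_t,\Gamma_t\subseteq F$ such that:
\begin{enumerate}[label=(\alph*)]
\item all crossing vertices of the split
\[
F_1=\{v\in F:f(v)\le t\}\cup Z_t,\qquad F_2=\{v\in F:f(v)>t\}\cup Z_t
\]
lie in $H_i\cup\Gamma_t$;
\item $|\Gamma_t|\le6M$, and we have $|f-t|\le60\delta_2R$ on $\Gamma_t$ and $|f-t|\le20\delta_1R$ on $Z_t$;
\item each $v\in F\setminus K_R$ lies in $Z_t$ only for a set of $t$ of measure at most $g(v)$, and the integral of $c(Z_t)$ over the regular $t$ is at most $\sum_{v\in F}\pi_R(v)$.
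\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=K_R$ and $\bar c(v)=\min\{c(v),R\}$.

\emph{Regular values.} By (H2), each $v\in F\cap K$ reaches a vertex $z\in H_j$ along a path shorter than $2^{j+1}$. This $z$ is within $3\cdot2^j$ of the center of a covering ball, so by (H3) there are at most $q\lambda(\delta_1)$ choices for it. For fixed $z$, the values $\bar c(v)$ sum to at most $2^{j+1}+R\le2R$. Hence the step function
\[
\phi(t)=\bigl|\{v\in F\cap K:\ |f(v)-t|\le\bar c(v)\}\bigr|
\]
has integral at most $4q\lambda(\delta_1)R$. Call $t$ regular if
\begin{equation}\label{eq:regular}
\int_{t-a}^{t+a}\phi\le2aM\qquad\text{for all }a>0 .
\end{equation}
The Hardy--Littlewood maximal inequality~\cite[Theorem~7.4]{Rudin} states that \eqref{eq:regular} fails on a set of measure at most $3M^{-1}\int\phi$. This is at most $R/32$.

\emph{The sets.} Fix a regular $t$. Call $\{f\le t\}$ side~1 and $\{f>t\}$ side~2. A set is \emph{divided} if it meets both sides, and a twig $v$ is \emph{active} if $v\in F$ and $T[v]\cup\{p(v)\}$ is divided. Let $a_0$ be the largest value of $\sigma$ on an active twig. If there is no active twig, let $a_0=\min\{1/2,2^i\}$. By \eqref{eq:regular} for $2a_0$ and averaging, there is an $a\in[a_0,2a_0]$ with
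\[
\phi(t-a)+\phi(t+a)\le4M .
\]
Since $\phi$ is a step function, $a$ can be chosen measurably in $t$. By \eqref{eq:small}, $a\le40\delta_2R\le20\delta_1R\le R$.

Let $P=\{v\in F\cap K:|f(v)-t|\le a\}$. Each $v\in P$ contributes at least $\min\{c(v),a\}$ to the integral in \eqref{eq:regular}, so
\begin{equation}\label{eq:band}
\sum_{v\in P}\min\{c(v),a\}\le2aM .
\end{equation}
Define $Z_t=Z'\cup Z''$, where
\[
Z'=\{v\in F\setminus K: T[v]\text{ is divided}\},\qquad Z''=\{v\in P:c(v)<a\}.
\]
Let $\Gamma_t$ consist of $P\setminus Z''$ and of all vertices $p(v)\in F$ such that $v\in F\cap K$, $c(v)<10\cdot2^i$, and $f(v)$ is within $c(v)$ of $t-a$ or of $t+a$.

\emph{Proof of (a).} Let $z\notin H_i$ be a crossing vertex. Then $z=p(v)$ with $v\in F_b$ and $z\in F\setminus F_b$ for some $b\in\{1,2\}$. Thus $z\notin Z_t$, and $z$ is not on side $b$. By (H1), $c(v)<10\cdot2^i$.

Suppose $v\notin K$. Then $v$ is on side $b$ or in $Z'$, so $T[v]$ meets side $b$. Hence $T[z]$ is divided, and $z\notin Z'$ implies $z\in K$. So $v$ is an active twig, and $|f(z)-t|\le\sigma(v)\le a$. It follows that $z\in P\setminus Z''\subseteq\Gamma_t$.

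Suppose $v\in K$. Then $z\in K$, and if $z\in P$ we conclude as before. Otherwise $f(z)$ lies outside $[t-a,t+a]$ on the side opposite to $b$, while $v$ is on side $b$ or in $P$. So one of $t\pm a$ lies between $f(v)$ and $f(z)$. As $|f(v)-f(z)|\le c(v)$, we again have $z\in\Gamma_t$.

\emph{Proof of (b).} By \eqref{eq:band}, $|P\setminus Z''|\le2M$. The other vertices of $\Gamma_t$ number at most $\phi(t-a)+\phi(t+a)\le4M$. On $\Gamma_t$ we have $|f-t|\le a+20\cdot2^i\le60\delta_2R$. The bound on $Z_t$ follows from \eqref{eq:small} and $a\le20\delta_1R$.

\emph{Proof of (c).} Since $f$ is $1$-Lipschitz, $T[v]$ is divided for a set of $t$ of measure at most $g(v)$. Likewise, a twig $v$ is active for a set of measure at most $\sigma(v)$. If no twig is active, then $a\le1$ and $Z''=\emptyset$. Otherwise \eqref{eq:band} gives $c(Z'')\le4Ma_0\le4M\sum_{v\text{ active}}\sigma(v)$. Integrating over $t$ completes the proof.
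\end{proof}

\subsection{The recursion}

A node of the recursion carries a set $F$, terminals $Y\subseteq F$, and a ball $B(x,R)\supseteq F$ whose radius is a power of two. Let $Q$ consist of $r$ and the crossing vertices of all splits made at proper ancestors of the node. The part of the node is $(Y,F,U)$ with $U=Q\cap F$. Whatever the splits are, we have $S(F)\subseteq Q$, and the two inclusions in (D2) hold.

We start with $Y=\X\setminus\{r\}$, $F=V(T)\setminus\{r\}$ and the ball $B(r,R)$, where $nD\le R<2nD$. This ball contains $V(T)$, since $V(T)$ is the vertex set of an optimal tree. A node is a leaf as soon as $Y=\emptyset$ or $2R\le\eta D/n^2$, which gives (D3).

The splits are grouped into \emph{rounds}. A round with ball $B(x,R)$ computes the $\delta$-covers of this ball for $\delta\in\{1/8,\delta_1,\delta_2\}$. It then makes a sequence of splits in a fixed order. In each split, the first child starts a new round with radius $R/2$, and the second child continues the current round.
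\begin{enumerate}
\item \emph{Peeling.} For each town $B(u,s)$ in the districts of the three covers, give the points of $Y$ and $F$ in the town to the first child and the others to the second. The first child gets the ball $B(u,R/2)$. After all these splits, $F$ is covered by the balls of each of the three covers.
\item \emph{Cutting.} For each ball $B(y,R/8)$ of the $1/8$-cover, split $F$ by Lemma~\ref{lem:cut} with $f=\dis(y,\cdot)$ and a threshold $t\in[R/8,R/4]$ specified below. The first child gets $Y\cap B(y,t)$ and $F_1$, and the second gets the other terminals and $F_2$. The ball of the first child is $B(y,R/2)$, which contains $F_1$ by Lemma~\ref{lem:cut}(b).
\end{enumerate}
After the last split of a round, the second child has no terminals and is a leaf. A round has $O(n)$ splits, of which at most $\lambda_0$ are cuts, and every branch meets $O(\log n)$ rounds. So the depth is $O(n\log n)$.

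We call the vertices of $\Gamma_t$ the \emph{gates} of a cut. The \emph{earlier gates} of a node are the gates of the cuts at its proper ancestors. To keep gates of different scales from piling up in one place, we use only thresholds of the following kind. A number $t\in[R/8,R/4]$ is \emph{good} if it is regular and $|f(z)-t|>2\mu R$ for every earlier gate $z\in B(x,2R)$.

\begin{lemma}\label{lem:gates}
Suppose all cuts above a node with ball $B(x,R)$ used good thresholds. Then at most $N$ earlier gates lie in $B(x,2R)$. If the node makes a cut, its good thresholds have measure at least $R/16$.
\end{lemma}

\begin{proof}
Consider a gate $z'$ of a cut with ball $B(x',R')$ and a good threshold. Its distance from every gate $z$ of a previous cut on the branch is more than $\mu R'$. For $z\notin B(x',2R')$ this holds because $z'\in B(x',R')$. For the other $z$ it holds because $|f(z)-f(z')|>2\mu R'-60\delta_2R'\ge\mu R'$.

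Now consider the cuts above our node that have a gate in $B(x,2R)$. All but the first must have radius $R'\in[R,4R/\mu)$. So there are at most $1+\lambda_0\log_2(4/\mu)$ of them, and each has at most $6M$ gates. Finally, the thresholds in $[R/8,R/4]$ that are not good have measure at most $R/32+4\mu RN\le R/16$.
\end{proof}

Let $\xi_1,\xi_2,\dots$ be independent and uniform in $[1/8,1/4]$. \emph{Every branch reads this same sequence.} A cut resumes reading where the previous cut on its branch stopped. It \emph{accepts} the first $\xi$ for which $t=\xi R$ is good. Conditioned on the numbers read by the ancestors of the node, each number is accepted with probability at least $1/2$, and the resulting threshold has density at most $16/R$. We never need independence between different branches.

\subsection{Analysis of the recursion}

\begin{lemma}\label{lem:boundary}
There is a constant $w\ge1$ such that $|S(F)|+|U|\le w$ at every node.
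\end{lemma}

\begin{proof}
Let the node have ball $B(x,R)$ with $R=2^m$. By (H4), the edges longer than $R$ with head in $F$ have at most $q$ tails. All other sources, and all of $U$, lie in $Q\cap B(x,2R)$. This set contains at most $N$ earlier gates, so it remains to count its other crossing vertices.

Consider a round on the branch, with radius $R'\ge R$, and let $2^i=\delta_2R'$. A crossing vertex created by peeling an $s$-town is the tail of an edge with exactly one endpoint in the town. This edge is longer than $s$, so by (H4) each district contributes at most $q$ such vertices. They lie in $H_{i-5}$ by (H1), because $s>2^i/3>10\cdot2^{i-5}$. A crossing vertex of a cut that is not one of its gates lies in $H_i$ and in a ball of the $\delta_2$-cover. By (H3) there are at most $q\lambda(\delta_2)$ of these.

Apart from gates, the round thus adds $O(1)$ vertices to $Q$, all in $H_{i-5}$. The rounds with $i-5\ge m$ add only vertices of $H_m$, and at most $q$ of those lie in $B(x,2R)$. The branch has only $O(1)$ other rounds above the node.
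\end{proof}

\begin{lemma}\label{lem:overlap}
The expected sum of $c(Z_t)$ over all cuts is at most $\eta\,c(T)$.
\end{lemma}

\begin{proof}
Let $\nu_R(v)$ be the number of rounds with radius $R$ whose initial set $F$ contains $v$. Suppose $v\notin K_R$. Then $v\notin K_{R'}$ for all $R'\ge R$. By Lemma~\ref{lem:cut}(c), a cut with radius $R'$ gives $v$ to both children with conditional probability at most $16g(v)/R'$. Peeling never does so. Hence $\mathbb E\,\nu_{R'/2}(v)\le(1+16\lambda_0g(v)/R')\,\mathbb E\,\nu_{R'}(v)$, and by \eqref{eq:small},
\[
\mathbb E\,\nu_R(v)\le\exp\bigl(16\lambda_0g(v)/R\bigr)\le\exp(320\lambda_0\delta_1)\le2 .
\]
The price $\pi_R$ vanishes on $K_R$. So by Lemma~\ref{lem:cut}(c), the expected sum of $c(Z_t)$ over the cuts with radius $R$ is at most
\begin{equation}\label{eq:level}
\frac{32\lambda_0}{R}\sum_{v\ne r}\pi_R(v).
\end{equation}

Next we spread the price of a twig $v$ over its subtree. Some $y\in T[v]$ has $\dis(p(v),y)\ge\sigma(v)/2$. Follow the path from $p(v)$ to $y$ up to its first vertex within distance $\sigma(v)/4$ of $y$. The edges traversed have total length at least $\sigma(v)/4$, and each of their heads $u$ has $\sigma(u)\ge\dis(p(u),y)>\sigma(v)/4$. Therefore
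\[
\sigma(v)^2\le16\sum_{u\in T[v]}c(u)\sigma(u).
\]
For fixed $R$, distinct twigs have disjoint subtrees, and $\sigma(u)\le\sigma(v)$ for $u\in T[v]$. With \eqref{eq:small} this yields
\[
\sum_{v\neq r}\pi_R(v)\le\sum_{u:\ g(u)\le20\delta_1R}c(u)g(u)+64M\sum_{u:\ \sigma(u)\le20\delta_2R}c(u)\sigma(u).
\]
Insert this into \eqref{eq:level} and sum over all powers of two $R$. For each $u$ we obtain two geometric series, so the total is at most
\[
32\lambda_0\,(40\delta_1+64M\cdot40\delta_2)\,c(T)\le2560\lambda_0\delta_1\,c(T)\le\eta\,c(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We have established (D2), (D3) and the size bound in (D1). A cut increases the total of $c(F)$ by exactly $c(Z_t)$, and peeling leaves it unchanged. By Lemma~\ref{lem:overlap} and Markov's inequality, (D4) holds with probability at least $3/4$.

It remains to construct $\Y$. Each terminal $y\ne r$ defines a branch, formed by the nodes with $y\in Y$. This branch has at most $\Lambda=O(\log n)$ cuts. Conditioned on the past, the number of values that a cut reads is stochastically dominated by a geometric variable $G$ with parameter $1/2$, and $\mathbb E\,(4/3)^G=2$. Put $\Lambda'=3\lceil\Lambda+\log_2(4n)\rceil$. The branch reads more than $\Lambda'$ values with probability at most $2^\Lambda(3/4)^{\Lambda'}\le1/(4n)$. So with probability at least $3/4$, all these branches read only $\xi_1,\dots,\xi_{\Lambda'}$.

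The balls and the sets $Y$ along the branch of $y$ can be computed from $y$ and the accepted values alone, with no reference to $T$. The algorithm samples $\xi_1,\dots,\xi_{\Lambda'}$. For each terminal $y\neq r$ and each of the $2^{\Lambda'}=n^{O(1)}$ subsequences, it traces the branch of $y$ as if exactly this subsequence were accepted, stopping if the values run out. Let $\Y$ consist of $\emptyset$ and all sets $Y$ encountered. With probability at least $1/2$, both (D1) and (D4) hold.

The algorithm only compares each $\xi$ with the polynomially many numbers $\dis(u,v)/R$. It therefore suffices to sample the interval between these numbers into which $\xi$ falls.
\end{proof}

\section{The Approximation Scheme}\label{sec:dp}

By the remarks after Definition~\ref{def:transit}, Theorem~\ref{thm:main} follows from the next statement with a sufficiently small $\eta\le\eps/100$.

\begin{theorem}\label{thm:general}
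Fix $\eta\in(0,1/100]$ and $h$. On metrics with $\eta$-transit number at most $h$, a randomized polynomial-time algorithm computes a $k$-hop Steiner tree that has cost at most $(1+100\eta)\opt$ with probability at least $1/2$.
\end{theorem}

\subsection{The dynamic program}

A \emph{labeled point} is a pair $(v,i)\in V\times\{0,\dots,k\}$. For $i<i'$ there is an \emph{arc} from $(u,i)$ to $(v,i')$ of cost $\dis(u,v)$. We compute $\Y$ by Theorem~\ref{thm:decomp}. The table has a cell $A[Y,S,U]$ for every $Y\in\Y$ and all sets $S,U$ of labeled points with $|S|+|U|\le w$.

\begin{definition}
A set of arcs is a \emph{solution} for $(Y,S,U)$ if
\begin{enumerate}[label=(\roman*),nosep]
\item each of its tails lies in $S$ or is one of its heads, and
\item its heads include all of $U$ and, for each $y\in Y$, some labeled point $(y,i)$.
\end{enumerate}
\end{definition}

Each cell stores the cheapest solution found for it so far, if any.

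\emph{Initialization.} For each cell, try every set $P$ of at most $w$ labeled points. Take as heads the elements of $P\cup U$, together with $(y,k)$ for each $y\in Y$ that does not occur in $P\cup U$. Give every head a cheapest entering arc with tail in $S\cup P\cup U$. If all these arcs exist, they form a solution.

\emph{Passes.} In one pass, consider all triples of cells with
\begin{equation}\label{eq:compatible}
Y=Y_1\cup Y_2,\qquad U\subseteq U_1\cup U_2,\qquad S_1\cup S_2\subseteq S\cup U_1\cup U_2 .
\end{equation}
The union of the solutions stored in $A[Y_1,S_1,U_1]$ and $A[Y_2,S_2,U_2]$ is a solution for $(Y,S,U)$. Store it in $A[Y,S,U]$ if it improves that cell. We make as many passes as the depth bound in Theorem~\ref{thm:decomp}.

\emph{Output.} Take the solution in $A[\X\setminus\{r\},\{(r,0)\},\emptyset]$, forget the labels, and return a breadth-first search tree of the resulting graph rooted at $r$. This cell is never empty, since its initialization with $P=\emptyset$ gives a star.

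\subsection{Analysis of the dynamic program}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
There are $|\Y|\,n^{O(w)}$ cells and $O(n\log n)$ passes, so the running time is polynomial. In the final solution, follow arcs backwards from a head $(y,i)$. Labels strictly decrease, so we reach $(r,0)$ after at most $i\le k$ arcs. The output is therefore always a $k$-hop Steiner tree, and it costs no more than that solution.

Now suppose that the tree of parts in Theorem~\ref{thm:decomp} exists. Identify each $v\in V(T)$ with $(v,\ell(v))$. By (D1), a part $(Y,F,U)$ corresponds to the cell $A[Y,S(F),U]$. We bound the initial cost of the cell of a leaf.

\emph{Case 1: $Y=\emptyset$.} From each vertex of $U$, go up in $T$ until a vertex of $S(F)$ is reached. Only edges with head in $F$ are used. Let $P$ be the set of vertices of $F$ at which these paths join. Then $|P|\le|U|\le w$. Cutting the union of the paths at $P\cup U\cup S(F)$ gives edge-disjoint paths, one ending at each vertex of $P\cup U$. Replace each of them by a single arc. By the triangle inequality, the initial cost is at most $c(F)$.

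\emph{Case 2: $Y\ne\emptyset$.} Let $v^*$ be a vertex of least label in $F$, and take $P=\{v^*\}$. Every head is located at a vertex $v\in F$ and has label at least $\ell(v)$, and each $v$ gives at most one head. If $p(v)\notin F$, the head has an arc of cost $c(v)$ from $p(v)\in S(F)$. Otherwise $\ell(v^*)\le\ell(p(v))<\ell(v)$, so it has an arc from $v^*$ of cost at most $\diam F$. By (D3), the initial cost is at most $c(F)+\eta D/n$.

There are at most $n$ leaves of the second kind, because their sets $Y$ are disjoint. By (D2), the cells of a part and its children satisfy \eqref{eq:compatible}. Induction over the passes shows that the final cost of the root cell is at most the sum of the initial costs at the leaves. By (D4) and Theorem~\ref{thm:hubs}, this sum is at most
\[
(1+4\eta)\,c(T)+\eta D\le\bigl((1+4\eta)(1+70\eta)+\eta\bigr)\opt\le(1+100\eta)\opt .\qedhere
\]
\end{proof}

\section{Euclidean Spaces and Bounded Diameter}\label{sec:ext}

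\subsection{Unrestricted Steiner Points}

Finite subsets of $\mathbb R^d$ have doubling dimension $O(d)$, so Theorem~\ref{thm:main} applies to Euclidean $k$-hop MST. It also covers the version in which every point of the space may be used.

\begin{corollary}
For fixed $d$, the $k$-hop Steiner tree problem in $\mathbb R^d$ with arbitrary Steiner points has a randomized PTAS, where $k$ is part of the input.
\end{corollary}

\begin{proof}
By deleting and shortcutting, we may assume that every Steiner point has at least two children. The tree then has fewer than $2|\X|$ edges. Projecting onto the cube with center $r$ and side $2D$ fixes the terminals and lengthens no edge. Take a grid that has a point within distance $\eps D/(4|\X|)$ of each point of this cube. It has polynomial size, and moving all Steiner points to it costs at most $\eps D\le\eps\,\opt$. If vertices coincide, pass to a breadth-first search tree. Now apply Theorem~\ref{thm:main} to the union of $\X$ and the grid.
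\end{proof}

\subsection{Bounded Diameter}

In the \emph{bounded-diameter Steiner tree} problem there is no root. Instead, any two vertices of the tree must be joined by at most $\Delta$ edges, for a given $\Delta\ge2$.

\begin{corollary}
The bounded-diameter Steiner tree and spanning tree problems have a randomized PTAS in metrics of bounded doubling dimension or bounded highway dimension, where $\Delta$ is part of the input.
\end{corollary}

\begin{proof}
A tree has diameter at most $2k$ exactly if it has depth at most $k$ from some vertex. For $\Delta=2k$ we therefore try each point as the root, adding it to $\X$.

For $\Delta=2k+1$ we try every central edge $\{r,r'\}$ and add its endpoints to $\X$. We need a cheapest tree that contains this edge and has all vertices within $k$ hops of $\{r,r'\}$. In Section~\ref{sec:hubs}, root an optimal such tree at $r$, let $\ell$ be the number of hops from $\{r,r'\}$, and put $r$ first in the order. Inequality~\eqref{eq:nearest} still holds. The edge $(r,r')$ never moves, and labels strictly increase along all other edges. In the last case of the proof of (H4), all heads have the same label, so if $r'$ is one of them it is the only one. The cost bound and (H1)--(H4) thus remain valid.

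Section~\ref{sec:cut} does not use labels. We start its recursion with both $r$ and $r'$ removed from $Y$ and $F$ and placed in $Q$. In Section~\ref{sec:dp} we read off the cell $A[\X\setminus\{r,r'\},\{(r,0),(r',0)\},\emptyset]$, take a breadth-first search forest from $\{r,r'\}$, and add the central edge. By (D4), the cost bound is unchanged.
\end{proof}

\section{Conclusions}

We have shown that an arbitrary hop constraint, imposed exactly, is compatible with a PTAS in metrics of bounded doubling or highway dimension. In particular, the additional hop in the schemes of B\"ohm et al.~\cite{BHMNS} is not needed, and neither are their restrictions to constant $k$ and quasi-polynomial time.

The exponent of our running time is a large constant that we have not tried to optimize. We do not know whether time $f(\eps)\,n^{O(1)}$ is possible with an exponent independent of $\eps$, or whether the algorithm can be derandomized. Planar metrics are another natural target. They embed into graphs of logarithmic treewidth with expected distortion $1+\eps$~\cite{Le}, but their transit number is unbounded, so our arguments do not apply to them.

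\begin{thebibliography}{99}\small

\bibitem{AFGW} I.~Abraham, A.~Fiat, A.~V. Goldberg, and R.~F. Werneck, \emph{Highway dimension, shortest paths, and provably efficient algorithms}, SODA 2010.

\bibitem{AP} L.~Alfandari and V.~Th. Paschos, \emph{Approximating minimum spanning tree of depth 2}, Int. Trans. Oper. Res., 6 (1999).

\bibitem{Althaus} E.~Althaus, S.~Funke, S.~Har-Peled, J.~K\"onemann, E.~A. Ramos, and M.~Skutella, \emph{Approximating $k$-hop minimum-spanning trees}, Oper. Res. Lett., 33 (2005).

\bibitem{Arora} S.~Arora, \emph{Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems}, J. ACM, 45 (1998).

\bibitem{BG} Y.~Bartal and L.-A. Gottlieb, \emph{Near-linear time approximation schemes for Steiner tree and forest in low-dimensional spaces}, STOC 2021.

\bibitem{BGK} Y.~Bartal, L.-A. Gottlieb, and R.~Krauthgamer, \emph{The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme}, SIAM J. Comput., 45 (2016).

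\bibitem{BHMNS} M.~B\"ohm, R.~Hoeksma, N.~Megow, L.~N\"olke, and B.~Simon, \emph{On hop-constrained Steiner trees in tree-like metrics}, SIAM J. Discrete Math., 36 (2022).

\bibitem{CHJ} T.-H.~H. Chan, S.~Hu, and S.~H.-C. Jiang, \emph{A PTAS for the Steiner forest problem in doubling metrics}, SIAM J. Comput., 47 (2018).

\bibitem{CFS} V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic, \emph{Near-linear time approximation schemes for clustering in doubling metrics}, J. ACM, 68 (2021).

\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner, \emph{The Steiner problem in graphs}, Networks, 1 (1971).

\bibitem{FW} J.~Fakcharoenphol and N.~Wongwattanakij, \emph{A PTAS for $k$-hop MST on the Euclidean plane: improving dependency on $k$}, arXiv:2106.11092, 2021.

\bibitem{FF} A.~E. Feldmann and A.~Filtser, \emph{Highway dimension: a metric view}, SODA 2025; arXiv:2412.20490.

\bibitem{FFKP} A.~E. Feldmann, W.~S. Fung, J.~K\"onemann, and I.~Post, \emph{A $(1+\eps)$-embedding of low highway dimension graphs into bounded treewidth graphs}, SIAM J. Comput., 47 (2018).

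\bibitem{FS} A.~E. Feldmann and D.~Saulpic, \emph{Polynomial time approximation schemes for clustering in low highway dimension graphs}, J. Comput. System Sci., 122 (2021).

\bibitem{GH} I.~Gholami and M.~Hajiaghayi, \emph{Nonuniform buy-at-bulk network design: tight approximation and LP integrality gap}, arXiv:2611.06894, 2026.

\bibitem{HHZ} B.~Haeupler, D~E. Hershkowitz, and G.~Zuzic, \emph{Tree embeddings for hop-constrained network design}, STOC 2021.

\bibitem{KP} E.~Kantor and D.~Peleg, \emph{Approximate hierarchical facility location and applications to the bounded depth Steiner tree and range assignment problems}, J. Discrete Algorithms, 7 (2009).

\bibitem{KV} A.~Kosowski and L.~Viennot, \emph{Beyond highway dimension: small distance labels using tree skeletons}, SODA 2017.

\bibitem{LM} S.~Laue and D.~Matijevi\'c, \emph{Approximating $k$-hop minimum spanning trees in Euclidean metrics}, Inform. Process. Lett., 107 (2008).

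\bibitem{Le} H.~Le, \emph{Planar graphs embed into graphs with treewidth $O(\log n/\eps)$}, arXiv:2611.31072, 2026.

\bibitem{Mitchell} J.~S.~B. Mitchell, \emph{Guillotine subdivisions approximate polygonal subdivisions: a simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems}, SIAM J. Comput., 28 (1999).

\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Talwar} K.~Talwar, \emph{Bypassing the embedding: algorithms for low dimensional metrics}, STOC 2004.

\bibitem{Tolsa} X.~Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.

\end{thebibliography}
\end{document}
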